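\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,euscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand*{\D}{\mathrm{d}}
\newcommand*{\cbb}{\mathbb{C}}
\newcommand*{\rbb}{\mathbb{R}}
\newcommand*{\hh}{\EuScript{H}}
\newcommand*{\kk}{\EuScript{K}}
\newcommand*{\mm}{\EuScript{M}}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\jd}[1]{\mathscr N(#1)}
\newcommand*{\ob}[1]{\mathscr R(#1)}
\newcommand*{\cob}[1]{\overline{\mathscr R(#1)}}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\newcommand*{\sbd}{\bar{\mathbb{B}}_2}
\newcommand*{\sbb}{\bar{\mathbb{B}}^{+}_2}
\newcommand*{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\begin{document}

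\title[Subnormality criteria for $B$-operators]
{A short proof of the subnormality criteria for $B$-operators of class $\mathscr{S}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B20, 47A13; Secondary 47A10, 47A20}
\keywords{$B$-operator, subnormal operator, hyponormal operator, Taylor spectrum, spherical contraction}

\begin{abstract}
Chavan, Jab{\l}o\'nski, Jung and Stochel proved that a $B$-operator $T=\smat{V&E\\0&S}$ on $\hh_1\oplus\hh_2$ with subnormal entry $S$ is subnormal exactly when it is contractive on $\hh_1\oplus\cob{|E|}$. They also expressed this condition through the Taylor spectra of six associated pairs. We give a short proof that uses no moment problem. Necessity comes from the equality of norm and spectral radius, and requires only that $T$ be hyponormal. Sufficiency comes from an explicit embedding of $T$ in the orthogonal sum of an isometry and a normal operator. Their measure-theoretic and commutant criteria follow as corollaries.
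\end{abstract}

\maketitle

\section{Introduction}

An upper triangular $2\times2$ operator matrix with subnormal diagonal entries need not be subnormal. One class in which the question of subnormality has a complete answer is that of $B$-operators. They are modeled on the Brownian isometries of Agler and Stankus \cite{AS} and were introduced by Chavan, Jab{\l}o\'nski, Jung and Stochel in \cite{CJJS21}. These authors settled the case of a quasinormal lower-right entry in \cite[Theorem~1.2]{CJJS21}, studied entrywise extensions in \cite{CJJS23}, and recently settled the case of a subnormal entry in \cite{CJJS26}. The purpose of this paper is to give a simpler proof of the last result.

The proof in \cite{CJJS26}, which is the only one we know of, first finds signed representing measures for the sequences $\{\|T^n(0,f)\|^2\}_{n=0}^\infty$. Lambert's moment criterion then turns subnormality into an inequality between measures. This is converted into a factorization of $|E|$, and the factorization into contractivity. The spectral criteria require, in addition, the spectral inclusion and polynomial hull theorems for subnormal pairs, a spectral radius formula for hyponormal pairs, the uniqueness of minimal quasinormal extensions, and a reduction to injective $E$.

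Our proof needs none of this moment theory or spectral theory of subnormal and hyponormal pairs, and it treats all $E$ at once. Restrict the second column of $T=\smat{V&E\\0&S}$ to the spectral subspace on which $|E|\Ge t>0$, and write $T_t$ and $S_t$ for the resulting operators. If $T$ is hyponormal, then
\begin{equation*}
\|S_t\|^2+t^2\Le\|T_t\|^2=r(T_t)^2\Le\max\{1,\|S_t\|^2\},
\end{equation*}
which forces $\|T_t\|\Le1$. For the converse, we split the square of the norm of $\hh_1\oplus\hh_2$ into two quadratic forms. The operator $T$ preserves the first and acts on the second as a restriction of a normal operator. The spectral criteria follow from two short lemmas on commuting pairs.

We now fix the terminology. Operators are bounded and act on complex Hilbert spaces, and $\ogr{\hh}$ is the algebra of operators on $\hh$. The symbols $\jd{X}$, $\ob{X}$, $|X|$ and $r(X)$ stand for the kernel, range, modulus and spectral radius of $X$. The spectral measure of a selfadjoint operator $A$ is denoted by $G_A$. We put $\rbb_+=[0,\infty)$ and $a_+=\max\{a,0\}$. An operator $X$ is \emph{quasinormal} if it commutes with $|X|$, \emph{subnormal} if it has a normal extension, and \emph{hyponormal} if $XX^*\Le X^*X$. Each of these properties implies the next \cite[Propositions~II.1.7 and~II.4.2]{Co}.

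The Taylor spectrum of a commuting pair $(X,Y)$ is written $\sigma(X,Y)$; it is empty if the space is zero. The pair is \emph{normal} if $X$ and $Y$ are normal, \emph{quasinormal} if both $X$ and $Y$ commute with both $|X|$ and $|Y|$, and a \emph{spherical contraction} if $X^*X+Y^*Y\Le I$. A normal extension of an operator or a pair on $\hh$ is \emph{minimal} if no proper reducing subspace contains $\hh$. A quasinormal extension of a pair on $\hh$ is \emph{minimal} if it has no quasinormal restriction to a proper closed invariant subspace containing $\hh$.

\begin{dfn}[{\cite{CJJS21,CJJS26}}]
Let $\hh_1$ and $\hh_2$ be nonzero Hilbert spaces. A $B$-operator of class $\mathscr S$ is an operator $T=\smat{V&E\\0&S}\in\ogr{\hh_1\oplus\hh_2}$ in which $S$ is subnormal and
\begin{equation*}
V^*V=I,\qquad V^*E=0,\qquad S|E|=|E|S.
\end{equation*}
\end{dfn}

\section{Main results}

Let $\sbd$ be the closed Euclidean unit ball of $\cbb^2$, and put
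\begin{equation*}
\varXi=\sbd\cup(\cbb\times\{0\}),\qquad
\varXi_+=\varXi\cap\rbb_+^2,\qquad
\sbb=\sbd\cap\rbb_+^2.
\end{equation*}
The following theorem contains Theorem~2.4, Proposition~2.5 and Theorem~2.6 of \cite{CJJS26}. Condition (ii) does not appear there.

\begin{thm}\label{main}
Let $T=\smat{V&E\\0&S}\in\ogr{\hh_1\oplus\hh_2}$ be a $B$-operator of class $\mathscr S$, and let $T_0$ be its restriction to the invariant subspace $\hh_1\oplus\cob{|E|}$. Let $(X,Y)$ be the pair $(S,|E|)$, a minimal normal extension of it, or a minimal quasinormal extension of it. Then $Y\Ge0$, and the following are equivalent\textup{:}
\begin{enumerate}
\item[(i)] $T$ is subnormal,
\item[(ii)] $T$ is hyponormal,
\item[(iii)] $T_0$ is subnormal,
\item[(iv)] $T_0$ is a contraction,
\item[(v)] $\sigma(X,Y)\subseteq\varXi$,
\item[(vi)] $\sigma(|X|,Y)\subseteq\varXi_+$.
\end{enumerate}
If $E$ is injective, then $T_0=T$, and the list extends by
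\begin{enumerate}
\item[(vii)] $\sigma(X,Y)\subseteq\sbd$,
\item[(viii)] $\sigma(|X|,Y)\subseteq\sbb$,
\item[(ix)] $(X,Y)$, or equivalently $(|X|,Y)$, is a spherical contraction.
\end{enumerate}
\end{thm}

Theorems~2.2 and~2.3 of \cite{CJJS26}, which are steps toward the contractivity criterion in that paper, now become consequences of it. Let $N\in\ogr{\kk}$ be a minimal normal extension of $S$, and recall that $\|N\|=\|S\|$ \cite[Corollary~II.2.17]{Co}. The \emph{elementary measure} of $S$ at $f\in\hh_2$ is the measure $\mu_f=\|G_{N^*N}(\cdot)f\|^2$ on $\rbb_+$. Its $n$th moment is $\|S^nf\|^2$.

\begin{cor}\label{crit}
Let $T$, $N$ and $\mu_f$ be as above.
\begin{enumerate}
\item[(a)] $T$ is subnormal if and only if, for all $f\in\hh_2$ and all Borel sets $\varDelta\subseteq[0,1)$,
\begin{equation}\label{meas}
\int_\varDelta\frac{\D\mu_{|E|f}(x)}{1-x}\Le\mu_f(\varDelta)
\quad\text{and}\quad \mu_{|E|f}([1,\infty))=0.
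\end{equation}
\item[(b)] Let $E$ be injective. Then $T$ is subnormal if and only if $\|S\|\Le1$ and $R(I-|N|^2)^{1/2}|_{\hh_2}=|E|$ for some contraction $R\in\ogr{\kk}$ commuting with $|N|$. In that case $\|E\|\Le1$ and $G_{|N|}([1,\infty))=0$\textup{;} in particular, $1$ is not an eigenvalue of $|N|$.
\end{enumerate}
\end{cor}

Section~\ref{prelim} contains the two lemmas, and Section~\ref{embed} the proof of Theorem~\ref{main}. Section~\ref{measures} proves Corollary~\ref{crit} and, for completeness, the description of signed representing measures in \cite[Theorem~2.1]{CJJS26}.

\section{Operator-theoretic preliminaries}\label{prelim}

Besides the spectral theorem and Fuglede's theorem, we use three classical facts.
\begin{enumerate}
\item[(F1)] If $X$ is hyponormal, then $\|X\|=r(X)$, and the restriction of $X$ to any closed invariant subspace is hyponormal \cite[Section~II.4]{Co}.
\item[(F2)] If $N$ is a minimal normal extension of $S$, then every positive operator $A$ commuting with $S$ extends to a positive operator $\widehat A$ commuting with $N$ (Bram \cite{Br}; see \cite[Theorem~II.10.5]{Co}).
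\item[(F3)] For a commuting pair $(X,Y)$ and a polynomial $p$ in two variables, $\sigma(p(X,Y))=p(\sigma(X,Y))$ \cite[Theorem~4.8]{Ta}. The Taylor spectrum of the orthogonal sum of two pairs is the union of their Taylor spectra, because the Koszul complex splits.
\end{enumerate}

Let $(X,A)$ be a commuting pair with $A\Ge0$. The spectral subspaces of $A$, including $\jd{A}$ and $\cob{A}$, reduce $X$. Both lemmas concern the following condition on such a pair:
\begin{equation}\label{C}\tag{C}
\|Xf\|^2+\|Af\|^2\Le\|f\|^2,\qquad f\in\cob{A}.
\end{equation}
For injective $A$, it says that $(X,A)$ is a spherical contraction. The first lemma adapts to pairs the familiar proof, by growth of powers, that a minimal normal extension of a subnormal contraction is a contraction.

\begin{lem}\label{ext}
Let $(S,A)$ be a commuting pair on $\hh$ with $A\Ge0$, and let $(X,Y)$ be a minimal normal or minimal quasinormal extension of it. Then $Y\Ge0$, $Y$ is injective if $A$ is, and $(X,Y)$ satisfies \eqref{C} if and only if $(S,A)$ does.
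\end{lem}

\begin{proof}
In both cases $X$, $Y$, $|X|$ and $|Y|$ commute with one another, and
\begin{equation}\label{min}
\text{an operator $L$ that commutes with all four and vanishes on $\hh$ is zero.}
\end{equation}
Indeed, $\jd{L}$ contains $\hh$ and is invariant under the four operators. The restrictions of $|X|$ and $|Y|$ to $\jd{L}$ are therefore the moduli of the restrictions of $X$ and $Y$, so the restricted pair is quasinormal. In the normal case, $\jd{L}$ reduces $X$ and $Y$ by Fuglede's theorem. Either kind of minimality gives $L=0$.

For $f\in\hh$, the projection of $Y^*f$ onto $\hh$ is $Af$, while $\|Y^*f\|\Le\|Yf\|=\|Af\|$. Hence $Y^*f=Af$. Thus $\hh$ reduces $Y$, and $Y-|Y|$ vanishes on $\hh$. By \eqref{min}, $Y\Ge0$. If $A$ is injective, then $\hh=\cob{A}\subseteq\cob{Y}$, and \eqref{min} gives $G_Y(\{0\})=0$.

Since $\cob{A}\subseteq\cob{Y}$, condition \eqref{C} passes from $(X,Y)$ to $(S,A)$. Conversely, suppose that $(S,A)$ satisfies \eqref{C}, and put $Z=X^*X+Y^2$. Since $Z$ commutes with $X$ and $Y$,
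\begin{equation*}
\is{Z^{n+1}f}{f}=\is{Z^nSf}{Sf}+\is{Z^nAf}{Af},\qquad f\in\hh,\ n\Ge0.
\end{equation*}
As $\cob{A}$ is invariant under $S$ and $A$, induction gives $\is{Z^nf}{f}\Le\|f\|^2$ for all $f\in\cob{A}$ and $n\Ge0$. Hence $P=G_Z((1,\infty))$ annihilates $\cob{A}$, so $PY$ vanishes on $\hh$. By \eqref{min}, $PY=0$. Thus $Z\Le I$ on $\cob{Y}$, which is \eqref{C} for $(X,Y)$.
\end{proof}

The second lemma replaces \cite[Lemmas~4.4 and~4.5]{CJJS26}.

\begin{lem}\label{spec}
Let $X$ be a hyponormal operator commuting with $A\Ge0$. Then
\begin{equation*}
(X,A)\text{ satisfies \eqref{C}}
\iff\sigma(X,A)\subseteq\varXi
\iff\sigma(|X|,A)\subseteq\varXi_+.
\end{equation*}
If $A$ is injective, then $\varXi$ and $\varXi_+$ may be replaced by $\sbd$ and $\sbb$.
\end{lem}

\begin{proof}
Assume \eqref{C}, and write $(X,A)=(X_0,A_0)\oplus(X_1,0)$ on $\cob{A}\oplus\jd{A}$. By (F3), $\sigma(X_1,0)\subseteq\cbb\times\{0\}$. If $\lambda=(\lambda_1,\lambda_2)\in\sigma(X_0,A_0)$, then (F3), the Cauchy--Schwarz inequality and \eqref{C} give the standard estimate
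\begin{equation*}
|\lambda|^2\Le\|\bar\lambda_1X_0+\bar\lambda_2A_0\|\Le|\lambda|.
\end{equation*}
So $\sigma(X,A)\subseteq\varXi$, and $\sigma(X,A)\subseteq\sbd$ if $A$ is injective.

Conversely, assume that $\sigma(X,A)\subseteq\varXi$, and fix $q>1$. The space $\cob{A}$ is the orthogonal sum of the reducing subspaces $\ob{G_A([t,qt))}$, where $t=q^k$ and $k\in\mathbb Z$. Let $(X',A')$ be the restriction of $(X,A)$ to a nonzero summand. By (F3), each $(z,w)\in\sigma(X',A')$ lies in $\varXi$ and has $w\Ge t>0$, so $|z|^2\Le1-t^2$. By (F1) and (F3), $\|X'\|^2=r(X')^2\Le1-t^2$. Therefore
\begin{equation*}
\bigl\||X'|^2+(A')^2\bigr\|\Le\|X'\|^2+q^2t^2\Le q^2\bigl(\|X'\|^2+t^2\bigr)\Le q^2.
\end{equation*}
Thus $X^*X+A^2\Le q^2I$ on $\cob{A}$, and letting $q\to1$ gives \eqref{C}.

Finally, apply what has been proved to the commuting pair $(|X|,A)$. It satisfies \eqref{C} exactly when $(X,A)$ does, and its spectrum lies in $\rbb_+^2$ by (F3).
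\end{proof}

\section{Subnormality via an isometric embedding}\label{embed}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $A=|E|$. Since $V^*V=I$ and $V^*E=0$,
\begin{equation}\label{norm}
\|Vh+Ef\|^2=\|h\|^2+\|Af\|^2,\qquad h\in\hh_1,\ f\in\hh_2.
\end{equation}
Hence $T^*T=I\oplus(S^*S+A^2)$, and (iv) says that $(S,A)$ satisfies \eqref{C}. Lemmas~\ref{ext} and~\ref{spec} now show that $Y\Ge0$, that (iv)--(vi) are equivalent, and that (iv)--(ix) are equivalent when $E$ is injective. Clearly (i) implies (ii) and (iii), and each of these makes $T_0$ hyponormal. Two implications remain.

\smallskip
\emph{If $T_0$ is hyponormal, then it is a contraction.}
We may assume $E\neq0$, since otherwise $T_0=V$. Take $t>0$ such that $\mm_t=\ob{G_A([t,\infty))}$ is nonzero, and put $S_t=S|_{\mm_t}$ and $T_t=T_0|_{\hh_1\oplus\mm_t}$. The operator $T_t$ is hyponormal. It is also upper triangular with diagonal entries $V$ and $S_t$, so $\sigma(T_t)\subseteq\sigma(V)\cup\sigma(S_t)$. Since $\|T(0,f)\|^2\Ge\|Sf\|^2+t^2\|f\|^2$ for $f\in\mm_t$, (F1) gives
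\begin{equation*}
\|S_t\|^2+t^2\Le\|T_t\|^2=r(T_t)^2\Le\max\{1,\|S_t\|^2\}.
\end{equation*}
The maximum exceeds $\|S_t\|^2$, so it equals $1$, and $\|T_t\|\Le1$. As $t\downarrow0$, the spaces $\mm_t$ increase to a dense subspace of $\cob{A}$. Hence $\|T_0\|\Le1$.

\smallskip
\emph{If $T_0$ is a contraction, then $T$ is subnormal.}
Let $N\in\ogr{\kk}$ be a minimal normal extension of $S$, and let $\widehat A$ be as in (F2). Then $(N,\widehat A)$ is a minimal normal extension of $(S,A)$. By Lemma~\ref{ext} it satisfies \eqref{C}, that is, $\widehat A(I-N^*N-\widehat A^{\,2})\widehat A\Ge0$. Let $G$ be the joint spectral measure of $(N^*N,\widehat A)$ on $\rbb_+^2$. Then $y^2(1-x-y^2)\Ge0$ almost everywhere, and so
\begin{equation}\label{ae}
y^2\Le(1-x)_+\quad\text{for $G$-almost every }(x,y).
\end{equation}
Consequently,
\begin{equation}\label{R}
R=\int_{\{x<1\}}\frac{y}{\sqrt{1-x}}\,\D G(x,y)
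\end{equation}
is a positive contraction that commutes with $N$ and satisfies $R^2(I-N^*N)=\widehat A^{\,2}$. In particular,
\begin{equation}\label{stein}
\|Rf\|^2=\|Af\|^2+\|RSf\|^2,\qquad f\in\hh_2.
\end{equation}

For $u=(h,f)\in\hh_1\oplus\hh_2$, define
\begin{equation*}
J_1u=(h,Rf)\in\hh_1\oplus\kk,\qquad J_2u=(I-R^2)^{1/2}f\in\kk.
\end{equation*}
Then $Ju=(J_1u,J_2u)$ defines an isometry, and $J_2T=NJ_2$. By \eqref{norm} and \eqref{stein},
\begin{equation*}
\|J_1Tu\|^2=\|h\|^2+\|Af\|^2+\|RSf\|^2=\|J_1u\|^2.
\end{equation*}
So $J_1u\mapsto J_1Tu$ is well defined and extends to an isometry $W$ on $\cob{J_1}$. We obtain
\begin{equation*}
JT=(W\oplus N)J.
\end{equation*}
Thus $T$ is unitarily equivalent to the restriction of $W\oplus N$ to a closed invariant subspace. Since an isometry is subnormal, so is $T$.
\end{proof}

The operator $R$ already occurs, for injective $E$, in the proof of \cite[Theorem~2.4]{CJJS26}, where it leads to the inequality \eqref{meas}. Passing from a $T$-invariant quadratic form to an isometry is a classical device of Sz.-Nagy and Foias \cite[Chapter~II]{SF}.

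\section{Elementary measures and the commutant criterion}\label{measures}

We keep the notation of Section~\ref{embed}.

\begin{proof}[Proof of Corollary~\ref{crit}]
(a) Since $1-x>0$ on $[0,1)$, the conditions \eqref{meas} amount to the inequality of measures
\begin{equation}\label{dom}
\D\mu_{Af}(x)\Le(1-x)_+\,\D\mu_f(x)\quad\text{on }\rbb_+,\qquad f\in\hh_2.
\end{equation}
If $T$ is subnormal, then \eqref{dom} follows from \eqref{ae}, because
\begin{equation*}
\mu_{Af}(\varDelta)=\int_{\varDelta\times\rbb_+}y^2\,\D\is{G(x,y)f}{f}.
\end{equation*}
Conversely, assume \eqref{dom} and take $f=Ag$ with $g\in\hh_2$. By \eqref{dom} for $g$, the measure $\mu_f$ is concentrated on $[0,1)$. Comparing total masses in \eqref{dom} for $f$ then gives $\|Af\|^2\Le\|f\|^2-\|Sf\|^2$. By continuity, $(S,A)$ satisfies \eqref{C}, so $T$ is subnormal by Theorem~\ref{main}.

(b) Let $T$ be subnormal. By Lemma~\ref{ext}, $\widehat A$ is injective, so $y>0$ almost everywhere. Then \eqref{ae} gives $x<1$ and $y\Le1$ almost everywhere. Hence $G_{|N|}([1,\infty))=0$, $\|S\|\Le1$ and $\|E\|\Le1$. Moreover, the contraction \eqref{R} commutes with $|N|$ and satisfies $R(I-|N|^2)^{1/2}=\widehat A$, which restricts to $|E|$ on $\hh_2$. Conversely, a factorization as in (b) gives $\|Af\|^2\Le\|f\|^2-\|Sf\|^2$ for all $f\in\hh_2$, and Theorem~\ref{main} applies.
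\end{proof}

The last statement is \cite[Theorem~2.1]{CJJS26}. It was not used above, and its proof is the first-difference argument of that paper in condensed form.

\begin{pro}
Let $T$ be a $B$-operator of class $\mathscr S$, and let $f\in\hh_2$. The sequence $\{\|T^n(0,f)\|^2\}_{n=0}^\infty$ is the moment sequence of a compactly supported finite signed Borel measure $\rho_f$ on $\rbb_+$ if and only if $\mu_{Af}(\{1\})=0$ and $|x-1|^{-1}\in L^1(\mu_{Af})$. In that case, with $\delta_1$ the unit mass at $1$,
\begin{equation*}
\rho_f=\mu_f+\frac{1}{x-1}\,\mu_{Af}+\Bigl(\int_{\rbb_+}\frac{\D\mu_{Af}(x)}{1-x}\Bigr)\delta_1.
\end{equation*}
\end{pro}

\begin{proof}
Write $T^n(0,f)=(h_n,S^nf)$. Then $h_0=0$, and \eqref{norm} gives
\begin{equation*}
\|h_{n+1}\|^2-\|h_n\|^2=\|S^nAf\|^2=\int_{\rbb_+}x^n\,\D\mu_{Af}(x),\qquad n\Ge0.
\end{equation*}
The measure $\rho_f$ has the required moments exactly when $\nu=\rho_f-\mu_f$ has the moments $\|h_n\|^2$. By the Weierstrass theorem, a compactly supported finite signed measure is determined by its moments. So the requirement is equivalent to
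\begin{equation*}
(x-1)\,\D\nu(x)=\D\mu_{Af}(x)\quad\text{and}\quad\nu(\rbb_+)=0.
\end{equation*}
The first equation says that $\mu_{Af}(\{1\})=0$ and that $\nu=(x-1)^{-1}\mu_{Af}$ off $\{1\}$. The latter measure has compact support, and it is finite exactly when $|x-1|^{-1}\in L^1(\mu_{Af})$. The second equation then determines $\nu(\{1\})$, which gives the formula.
\end{proof}

\end{document}
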